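\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\Ge}{\mathcal{G}}
\newcommand{\Ie}{\mathcal{I}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pe}{\mathcal{P}}
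\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\au}{\underline{a}}
\newcommand{\one}{\mathds{1}}

\title{\textbf{Quasi-self-adjoint graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterise the Laplacians on finite metric graphs that are similar to
self-adjoint operators, for arbitrary edge lengths and arbitrary boundary
conditions. The criterion is the boundedness of one explicit matrix function.
More generally, a Laplacian is similar to a normal operator if and only if its
resolvent has linear growth. If $K$ is the constant in the resolvent estimate,
there is a similarity transform with condition number $O(K\log K)$, uniformly in
the boundary conditions, and this order is optimal. For equal edge lengths we
derive criteria in terms of matrix similarity and matrix powers. For unequal
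lengths we show that the answer can depend on their Diophantine properties.
\end{abstract}

\tableofcontents

\section{Introduction}

A Laplacian on a finite metric graph is determined by the lengths of the edges
and by two matrices $A,B$ that couple the boundary values. Whether it is
self-adjoint can be read off from the matrices. A non-self-adjoint Laplacian $H$
may still serve as a quantum Hamiltonian \cite{SGH}, provided that it is
\emph{quasi-self-adjoint}, which means that $GHG^{-1}$ is self-adjoint for some
bounded and boundedly invertible $G$. This property is much harder to recognise.

Hussein, Krej\v{c}i\v{r}\'{\i}k and Siegl
\cite[Thm.~6.2, Corol.~6.3]{HKS} found a sufficient condition. It requires that
all internal edges have the same length and that the Cayley transform $\fS(k)$
of $A,B$ be similar to a unitary matrix through a matrix of a special block
diagonal form. Later Hussein \cite{Hussein} characterised quasi-self-adjointness
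for graphs without internal edges in terms of the poles of $\fS$, generalising
results on point interactions on the line such as \cite{GK}. He also showed that
this characterisation does not carry over to graphs with internal edges.

For abstract operators there is the integral resolvent criterion of
\cite{Casteren,Malamud,Naboko}, which has to be tested on every vector of the
Hilbert space. A much simpler necessary condition for similarity to a
self-adjoint or normal operator is the \emph{linear resolvent growth}
\begin{equation}\label{LRG}
  \|(H-z)^{-1}\|\le \frac{K}{\dist(z,\sigma(H))}.
\end{equation}
It is sufficient for contractions with finite defects whose spectrum is not the
whole disc \cite{BN}, and for a class of indefinite Sturm--Liouville operators
with even coefficients \cite{Kostenko}. However, it is not sufficient even for
rank one perturbations of unitary operators \cite{NT}. So the fact that $H$ is a
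finite rank perturbation of a self-adjoint operator in the resolvent sense does
not settle the matter.

In this paper we prove that \eqref{LRG} is sufficient on every finite metric
graph, compact or not, and for all boundary conditions. Moreover, $G$ can be
chosen with
\begin{equation}\label{intro}
  \|G\|\,\|G^{-1}\|\le C K(1+\log K),
\end{equation}
where $C$ depends on the metric graph only (Theorem~\ref{thm:main}). Neither the
logarithm nor the dependence of $C$ on the lengths can be removed. As a
consequence we obtain a necessary and sufficient condition for
quasi-self-adjointness in terms of $\fS$ and the edge lengths
(Theorem~\ref{thm:qsa}).

The guiding idea comes from the proofs of the Kreiss matrix theorem in
\cite{LT,Spijker}, which exploit that the matrix elements of a resolvent are
rational functions of bounded degree. On a graph, the coefficients of the
resolvent are comparable to such functions on every disc of unit size in the
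momentum plane. This suffices to convert \eqref{LRG} into an unconditionally
convergent eigenfunction expansion.

Section~\ref{sec:lap} fixes the notation and brings the resolvent into a
suitable form. Two estimates for exponential polynomials stated there are proved
in Appendix~\ref{sec:app}. The expansion is constructed in
Section~\ref{sec:spec}. Section~\ref{sec:sim} contains the main results, their
application to equal edge lengths, and examples.

\section{The Laplacian and its resolvent}\label{sec:lap}

We use the setting of \cite{KS,HKS}. Let $(\Ge,\au)$ be a finite metric graph,
with internal edges $[0,a_i]$, $i\in\Ie$, and external edges $[0,\infty)$
indexed by $\Ee$. The letter $C$ denotes positive constants that depend only on
$(\Ge,\au)$, and $x\asymp y$ means $C^{-1}y\le x\le Cy$. We always write
$k=\xi+i\eta$ with $\xi,\eta$ real.

\paragraph{Boundary conditions}
Let $\He$ be the orthogonal sum of the $L^2$-spaces of the edges, with scalar
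product linear in the first argument, and let $\He_0$ be the subspace of
functions with bounded support. Put $d=|\Ee|+2|\Ie|$ and
$\Ke=\Ke_\Ee\oplus\Ke_\Ie^-\oplus\Ke_\Ie^+=\C^d$. For $\psi$ of class $W^{2,2}$
on each edge, $\underline\psi\in\Ke$ and $\underline\psi'\in\Ke$ are the vectors
of its values and of its inward derivatives at the endpoints. A \emph{Laplacian}
is an operator $H\psi=-\psi''$ defined on all such $\psi$ for which
$(\underline\psi,\underline\psi')$ lies in a given subspace $\Me\subset\Ke^2$.
Its adjoint is again a Laplacian.

For $z\notin[0,\infty)$ the operator $H-z$ is Fredholm of index $\dim\Me-d$.
For the rest of this section we assume $\sigma(H)\ne\C$. Then $\dim\Me=d$, and
the boundary conditions can be written as
\begin{equation}\label{AB}
  A\underline\psi+B\underline\psi'=0
\end{equation}
with $d\times d$ matrices $A,B$. Conditions \eqref{AB} are called \emph{regular}
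if $\det(A+ikB)\not\equiv0$, and in that case one sets
\[
  \fS(k)=-(A+ikB)^{-1}(A-ikB),\qquad\text{so that}\qquad \fS(k)\fS(-k)=\one .
\]
We do not assume regularity.

\paragraph{The resolvent}
We recall the formula of \cite{KS} and \cite[Sec.~4.5]{HKS}, in a form that also
covers irregular conditions. For $c\in\Ke$ let $\Psi(k)c$ be the function equal
to $c_je^{ikx}$ on an external edge $j$ and to
$c_j^-e^{ikx}+c_j^+e^{ik(a_j-x)}$ on an internal edge $j$. Its boundary vectors
are $(\one+T)c$ and $ik(\one-T)c$, where
\[
  T(k)=\begin{bmatrix}0&0&0\\0&0&e^{ik\au}\\0&e^{ik\au}&0\end{bmatrix},
  \qquad e^{ik\au}=\operatorname{diag}(e^{ika_j})_{j\in\Ie}.
\]
Let $\Psi(k)^Tf\in\Ke$ be the vector of the integrals of $f\in\He_0$ against the
same exponentials. Let $R^0(k)$ act on each edge with the kernel
$\frac{i}{2k}e^{ik|x-y|}$. The boundary vectors of $R^0f$ are
$\frac i{2k}\Psi^Tf$ and $-ik\frac i{2k}\Psi^Tf$. Define
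\[
  Z=(A+ikB)+(A-ikB)T,\qquad q=\det Z,\qquad N=-Z^{-1}(A-ikB).
\]
Inserting $R^0f+\Psi c$ into \eqref{AB}, we see that for $kq(k)\ne0$ the function
\begin{equation}\label{res}
  R(k)f=R^0(k)f+\frac{i}{2k}\Psi(k)N(k)\Psi(k)^Tf
\end{equation}
is the unique solution of $-\psi''-k^2\psi=f$ and \eqref{AB} that is a multiple
of $e^{ikx}$ far out on each external edge. If $\eta>0$, then either $q(k)=0$
and $k^2$ is an eigenvalue, or $R(k)=(H-k^2)^{-1}$. In particular
$q\not\equiv0$, and $\langle R(k)f,g\rangle$ is meromorphic in $\C$ for
$f,g\in\He_0$. On each edge $R^0$ is a compression of the resolvent on the line,
so $\|R^0(k)\|\le|\Im k^2|^{-1}$ for $\eta>0$. We also note that
\begin{equation}\label{ZNT}
  A+ikB=Z(\one+NT),
\end{equation}
and that for regular conditions
\begin{equation}\label{NS}
  N=(\one-\fS T)^{-1}\fS,\qquad \fS=(\one+NT)^{-1}N .
\end{equation}

\paragraph{Orthogonal solutions}
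On each external edge take the function $e^{ikx}$, and on each internal edge, of
length $a$ say, take the two functions
\[
  e^{ikx}+e^{ik(a-x)}\qquad\text{and}\qquad
  \frac{k+i}{k}\big(e^{ikx}-e^{ik(a-x)}\big).
\]
Extended by zero, these are $d$ functions $u_j(k)$, entire in $k$. The index $j$
is called external or internal according to the edge, and external indices are
identified with elements of $\Ee$. The two functions on an internal edge are
orthogonal by parity. For $\eta\ge0$ they form a fundamental system of
$-\psi''=k^2\psi$; at $k=0$ they equal $2$ and $a-2x$. Put
\[
  \hat f_j(k)=\int_\Ge u_j(k)f,\qquad
  \check g_j(k)=\int_\Ge u_j(k)\overline g,\qquad
  h_j(k)=\begin{cases}\eta,& j\text{ external},\\
  1+\eta,& j\text{ internal},\end{cases}
\]
and define meromorphic functions $m_{jl}$ by
\begin{equation}\label{mjl}
  \Psi(k)N(k)\Psi(k)^Tf=\sum_{j,l}m_{jl}(k)\,\hat f_l(k)\,u_j(k).
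\end{equation}

\begin{lemma}\label{lem:hardy}
\begin{enumerate}
\item[(a)] If $\eta\ge0$ and $h_j(k)>0$, then $\|u_j(k)\|^2\asymp1/h_j(k)$.
\item[(b)] Let $\mu$ be a positive measure on the half-plane $\{h_j>0\}$ with
$\mu\{t\le\xi\le t+s,\ h_j\le s\}\le\beta s$ for all $t\in\R$ and $s>0$. Then
$\int|\hat f_j|^2d\mu\le C\beta\|f\|^2$.
\item[(c)] If $j$ is internal and $\omega\ge0$ is measurable, then
\[
  \int_\R|\hat f_j|^2\omega\,d\xi\le C\|f\|^2\sup_{t\in\R}\int_t^{t+1}\omega\,d\xi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For external $j$ we have $\|u_j\|^2=1/(2\eta)$. On an internal edge,
\begin{equation}\label{norms}
  \|e^{ikx}\pm e^{ik(a-x)}\|^2
  =2e^{-\eta a}\Big(\frac{\sinh\eta a}{\eta}\pm\frac{\sin\xi a}{\xi}\Big).
\end{equation}
For large $|k|$ the second term has at most half the modulus of the first, which
gives (a). For bounded $k$, (a) follows from continuity and $u_j(k)\neq0$.

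The function $\hat f_j$ lies in the Hardy space $H^2$ of $\{h_j>0\}$, with norm
at most $C\|f\|$. For external $j$ this is the Paley--Wiener theorem. For
internal $j$ it follows from the same theorem, because
$\frac ik(e^{ikx}-e^{ik(a-x)})=-\int_{a-x}^xe^{iky}dy$ shows that
$\hat f_j(k)=\int_0^ae^{iky}\tilde f(y)\,dy$ with $\|\tilde f\|\le C\|f\|$. Now
(b) is Carleson's embedding theorem \cite[Sec.~II.3]{Garnett}, by which the
hypothesis implies $\int|F|^2d\mu\le C\beta\|F\|_{H^2}^2$. Part (c) is the case
$d\mu=\omega\,d\xi$.
\end{proof}

\paragraph{Exponential polynomials}
Let $\Pe$ be the span of the functions $k^ne^{ik\ell}$, where $0\le n\le d+2$
and $\ell=\sum_{j\in\Ie}\nu_ja_j$ with $\nu_j\in\{0,1,2\}$. This space is finite
dimensional, translation invariant and independent of $A,B$. By Cramer's rule,
\[
  p_0:=(k+i)^2q\in\Pe\qquad\text{and}\qquad p_{jl}:=p_0\,m_{jl}\in\Pe .
\]
We use the following classical bound \cite[Part~III, Problem~206.2]{PS}. If
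$\ell_1<\dots<\ell_r$ are real and $P_1,\dots,P_r$ are non-zero polynomials,
then $\sum P_\nu(z)e^{\ell_\nu z}$ has at most
$\sum(1+\deg P_\nu)-1+b(\ell_r-\ell_1)/2\pi$ zeros, counted with multiplicity,
in a horizontal strip of width $b$. Taking $z=ik$ we obtain:
\begin{equation}\label{polya}
  \text{each $p\in\Pe\setminus\{0\}$ has at most $C$ zeros in any strip
  $t\le\xi\le t+1$.}
\end{equation}

Let $X\subset\C$ consist of the integers and of the points $\pm\zeta$, where
$\zeta$ is a zero of $p_0$ or of some $p_{jl}\not\equiv0$. For real $\xi$ put
\[
  \delta(\xi)=\dist(\xi,X).
\]
This function is even, and $\delta(\xi)\le\min\{|\xi|,1/2\}$. The next lemma is
proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:key}
Let $m$ be one of the functions $m_{jl}$.
\begin{enumerate}
\item[(a)] For $\xi\in\R\setminus X$ one has
$|m(\xi)|\le C|m(\xi+i\delta(\xi)/2)|$.
\item[(b)] If $\delta^{1/2}|m|\le\beta$ on $\R\setminus X$, then for all
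$t\in\R$ and $0<\theta\le2$
\[
  \int_t^{t+1}\big(\delta^{1/2}|m|\big)^\theta\,\frac{d\xi}{\delta}
  \le\frac{C\beta^\theta}{\theta}.
\]
\end{enumerate}
\end{lemma}

Inserting the hypothesis of (b) directly would give a divergent integral. The
gain comes from the fact that $m$ behaves like an \emph{integer} power of
$\delta$ between consecutive scales of its zeros and poles, so it cannot stay
close to $\beta\delta^{-1/2}$ over many scales.

\section{Spectral properties under linear resolvent growth}\label{sec:spec}

To treat self-adjoint and normal operators together, we use a condition that is
formally weaker than \eqref{LRG}.

\begin{definition}
For a Laplacian $H$ let $\Sigma=\sigma(H)\cup\R$ and
\[
  K(H)=\sup_{z\notin\Sigma}\ \dist(z,\Sigma)\,\|(H-z)^{-1}\|,
\]
with $K(H)=\infty$ if $\sigma(H)=\C$.
\end{definition}

One has $K(H)\ge1$: take $z$ close to a non-real point of the spectrum or, if
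there is none, let $z\to i\infty$. In this section we assume that $K=K(H)$ is
finite, and we write $L=1+\log K$.

\subsection{The basic estimate}

The set $\widetilde\Sigma=\{\zeta\mid\zeta^2\in\Sigma\}$ consists of the two
coordinate axes and of zeros of $q(\zeta)q(-\zeta)$. Since one of the numbers
$|k\pm\zeta|$ is at least $|k|$, we have
$\dist(k^2,\Sigma)\ge|k|\dist(k,\widetilde\Sigma)$. Hence \eqref{res} gives
$\|\Psi N\Psi^T\|\le2(K+1)/\dist(k,\widetilde\Sigma)$ for $\eta>0$. By the
orthogonality of the $u_j$ and Lemma~\ref{lem:hardy}(a),
\begin{equation}\label{basic}
  |m_{jl}(k)|\le CK\,\frac{\sqrt{h_j(k)h_l(k)}}{\dist(k,\widetilde\Sigma)},
  \qquad\eta>0,\ k\notin\widetilde\Sigma .
\end{equation}
For $|k|\ge1$ we have $\|N\|\le C\max|m_{jl}|$. Therefore
\begin{equation}\label{NT}
  \|N(k)T(k)\|\le\frac{CKe^{-\eta/C}}{\dist(k,\widetilde\Sigma)},
  \qquad\eta\ge1,\ k\notin\widetilde\Sigma .
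\end{equation}

\subsection{Eigenvalues}

Let
\[
  \Lambda=\{k\mid\eta>0,\ q(k)=0\}\cup\{k>0\mid q(k)q(-k)=0\}\cup\{0\}.
\]
The set $\Lambda^2=\{k^2\mid k\in\Lambda\}$ has no finite accumulation point and
contains $\sigma(H)\setminus[0,\infty)$. As in the classical theory of
unconditional bases of root functions \cite{Ilin}, we combine a bound on the
eigenprojections with a Bessel inequality.

\begin{lemma}\label{lem:proj}
Let $k\in\Lambda$ and $\lambda=k^2$. As $z=\lambda\pm i\epsilon\to\lambda$, the
operators $(\lambda-z)(H-z)^{-1}$ converge weakly to a projection $P_k$ onto
$\Ker(H-\lambda)$, the same for both signs. Moreover,
\begin{equation}\label{Pk}
  \langle P_kf,g\rangle=\sum_{j,l}b_{jl}(k)\hat f_l(k)\check g_j(k),
  \qquad|b_{jl}(k)|\le CK\sqrt{h_j(k)h_l(k)},
\end{equation}
where only indices with $h_j(k),h_l(k)>0$ occur.
\end{lemma}

\begin{proof}
For small $\epsilon$ we have $\dist(z,\Sigma)=\epsilon$, so the operators have
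norm at most $K$. For $f,g\in\He_0$ the meromorphic function
$(\lambda-\zeta^2)\langle R(\zeta)f,g\rangle$ is thus bounded along the
corresponding curve, and hence it has a limit at the endpoint. So weak limits
$P^\pm$ exist, with $\|P^\pm\|\le K$. They are the identity on
$\Ker(H-\lambda)$. The operators
\[
  (H-\lambda)(H-z)^{-1}=\one-(\lambda-z)(H-z)^{-1}
\]
stay bounded, so after multiplication by $\lambda-z$ they tend to zero. It
follows that $P^\pm$ map into $\Ker(H-\lambda)$ and vanish on $\Ran(H-\lambda)$.
The same identity shows that $\one-P^\pm$ map into the closure of
$\Ran(H-\lambda)$. Thus $P^+$ and $P^-$ are projections with the same range and
the same kernel.

The range of $P_k$ lies in the span of the square integrable $u_j(k)$. The range
of $P_k^*$ is $\Ker(H^*-\overline\lambda)$, which lies in the span of their
complex conjugates. Orthogonality and Lemma~\ref{lem:hardy}(a) give \eqref{Pk}.
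\end{proof}

\begin{lemma}\label{lem:bessel}
For each $j$ and $f\in\He_0$ one has
$\sum_{k\in\Lambda}h_j(k)|\hat f_j(k)|^2\le CL\|f\|^2$.
\end{lemma}

\begin{proof}
We first show that at most $C$ points of $\Lambda$ satisfy $\eta>C_0L$, if
$C_0\ge2$ is large enough in terms of the metric graph. By \eqref{polya} it
suffices to count such points $k_0$ with $|\Re k_0|\ge2$. Again by
\eqref{polya}, some circle about $k_0$ of radius less than one has distance at
least $1/C$ from $\widetilde\Sigma$. For large $C_0$, \eqref{NT} gives
$\|NT\|<1$ on this circle. So $\det(\one+NT)$ has no zero on it and has winding
number zero. By \eqref{ZNT} and the argument principle, the polynomial
$\det(A+ikB)$ is non-zero and has a root inside the circle. It has at most $d$
roots, and the claim follows from \eqref{polya}.

Now place the mass $h_j(k)$ at each $k\in\Lambda$. A square of side $s$ as in
Lemma~\ref{lem:hardy}(b) then carries mass at most
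\[
  C(1+s)\min\{s,1+C_0L\}+Cs\le CLs ,
\]
and that lemma applies.
\end{proof}

\subsection{Continuous spectrum}

For $\xi\in\R\setminus X$ the point $\xi+i\delta(\xi)/2$ has distance at least
$\delta(\xi)/2$ from $\widetilde\Sigma$. Lemma~\ref{lem:key}(a) and
\eqref{basic} yield
\begin{equation}\label{real}
  |m_{jl}(\xi)|\le CK\cdot\begin{cases}
  1&\text{if both indices are external},\\
  \delta(\xi)^{-1/2}&\text{if exactly one is external},\\
  \delta(\xi)^{-1}&\text{if both are internal}.\end{cases}
\end{equation}
Lemma~\ref{lem:key}(b) with $\theta=2$ therefore gives
\begin{equation}\label{mixed}
  \sup_{t\in\R}\int_t^{t+1}|m_{jl}|^2\,d\xi\le CK^2
  \qquad\text{if exactly one index is external.}
\end{equation}
Stone's formula suggests the following candidate for the spectral density:
\[
  D(k)=\frac{k}{\pi i}\big(R(k)-R(-k)\big),\qquad k\in(0,\infty)\setminus\Lambda .
\]

\begin{lemma}\label{lem:density}
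For $f,g\in\He_0$,
\begin{equation}\label{D}
\begin{aligned}
  2\pi\langle D(k)f,g\rangle
  ={}&\sum_\pm\sum_{j\in\Ee}\hat f_j(\mp k)\check g_j(\pm k)
  +\sum_\pm\ \sum_{j\in\Ee\text{ or }l\in\Ee}
  m_{jl}(\pm k)\hat f_l(\pm k)\check g_j(\pm k)\\
  &+\sum_{j,l\text{ internal}}c_{jl}(k)\hat f_l(-k)\check g_j(k),
\end{aligned}
\end{equation}
where $c_{jl}(k)=\sum_{n\in\Ee}m_{jn}(k)m_{nl}(-k)$. Furthermore,
\begin{equation}\label{cjl}
  \sup_{t\ge0}\int_t^{t+1}|c_{jl}(k)|\,dk\le CKL .
\end{equation}
\end{lemma}

\begin{proof}
The term $R^0$ contributes the kernel $\pi^{-1}\cos k(x-y)$ on each edge.
Together with \eqref{res} and \eqref{mjl}, this accounts for the first line of
\eqref{D}. It remains to compute the compression $D_\Ie(k)$ of $D(k)$ to the
internal edges.

The function $D(k)f$ satisfies $-\psi''=k^2\psi$ and \eqref{AB}. So it has the
form $be^{-ikx}+\Psi(k)c$ with $b\in\Ke_\Ee$ and $(A-ikB)b+Zc=0$, that is,
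\begin{equation}\label{scatt}
  D(k)f=be^{-ikx}+\Psi(k)N(k)b .
\end{equation}
The incoming wave $be^{-ikx}$ stems from $R(-k)f$ alone. If $f$ is supported on
the internal edges, this gives
$b_n=\frac1{2\pi}\sum_lm_{nl}(-k)\hat f_l(-k)$, and \eqref{scatt} yields the
second line of \eqref{D}.

We now bound $c_{jl}$ in two ways. By orthogonality, \eqref{res} and the last
case of \eqref{real}, we have $|c_{jl}|\le C\|D_\Ie\|\le CK/\delta$. By the
definition of $c_{jl}$ and the middle case of \eqref{real}, we have
$|c_{jl}|\le CK\delta^{-1/2}\sum_{n\in\Ee}|m_{jn}|$. Since
$\min\{1,x\}\le x^\theta$ for $0<\theta\le1$, it follows that
\[
  |c_{jl}|\le\frac{CK}{\delta}\sum_{n\in\Ee}\big(\delta^{1/2}|m_{jn}|\big)^\theta .
\]
By \eqref{real} and Lemma~\ref{lem:key}(b), the integral in \eqref{cjl} is at
most $CK^{1+\theta}/\theta$. Choose $\theta=1/L$, for which $K^\theta\le e$.
\end{proof}

\subsection{Expansion of the resolvent}

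\begin{proposition}\label{prop:exp}
For $f,g\in\He_0$ and $z\notin\Sigma$,
\begin{equation}\label{exp}
  \langle(H-z)^{-1}f,g\rangle
  =\sum_{k\in\Lambda}\frac{\langle P_kf,g\rangle}{k^2-z}
  +\int_0^\infty\frac{\langle D(k)f,g\rangle}{k^2-z}\,dk .
\end{equation}
Moreover, there are a normal operator $M$ in a Hilbert space $\Le$, with
$\sigma(M)\subset\Sigma$, and bounded operators $V_1,V_2\colon\He\to\Le$ such
that $\|V_1\|\|V_2\|\le CKL$ and
\begin{equation}\label{dil}
  (H-z)^{-1}=V_2^*(M-z)^{-1}V_1,\qquad z\notin\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Factorisation.} By \eqref{Pk} and \eqref{D}, the right-hand side of
\eqref{exp} is a sum of at most $C$ terms
\[
  \int\frac{\alpha(k)\hat f_l(\pm k)\ \alpha'(k)\check g_j(\pm k)}{k^2-z}\,d\mu(k).
\]
Here the signs are independent, and $\mu$ is the counting measure on $\Lambda$
or the Lebesgue measure on $(0,\infty)$. We split the coefficients into
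$\alpha$ and $\alpha'$ as follows.
\begin{itemize}
\item For \eqref{Pk}, take $\alpha'=h_j^{1/2}$ and $|\alpha|\le CKh_l^{1/2}$,
and use Lemma~\ref{lem:bessel}.
\item For the terms of \eqref{D} with two external indices, take $\alpha'=1$,
and use \eqref{real} and Plancherel's theorem.
\item If exactly one index is external, attach $m_{jl}(\pm k)$ to the internal
index. Use \eqref{mixed} and Lemma~\ref{lem:hardy}(c) for that factor and
Plancherel's theorem for the other.
\item If both indices are internal, take $|\alpha|=|\alpha'|$, and use
\eqref{cjl} and Lemma~\ref{lem:hardy}(c).
\end{itemize}
In each case the linear maps $f\mapsto\alpha\hat f_l(\pm\,\cdot)$ and
$g\mapsto\overline{\alpha'\check g_j(\pm\,\cdot)}$ extend to bounded maps from
$\He$ to $L^2(\mu)$, and the product of their norms is at most $CKL$. Discard
the vanishing terms and rescale the others so that the two norms agree. Let
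$\Le$ be the orthogonal sum of the spaces $L^2(\mu)$, let $V_1,V_2$ be the
columns formed by these maps, and let $M$ be multiplication by $k^2$. Then
$\|V_1\|\|V_2\|\le CKL$, and the right-hand side of \eqref{exp} equals
$\langle(M-z)^{-1}V_1f,V_2g\rangle$. In particular, it is the Cauchy transform
of a finite measure on $\Lambda^2\cup[0,\infty)$.

\emph{Identification.} It remains to prove \eqref{exp}. Let $F(z)$ be the
difference of its two sides. It is holomorphic outside
$\Lambda^2\cup[0,\infty)$, and
\begin{equation}\label{F}
  F(z)=O\big(1/\dist(z,\Sigma)\big).
\end{equation}
At a point $k^2$ with $k\in(0,\infty)\setminus\Lambda$, both sides have
continuous limits from above and from below. By the Sokhotski--Plemelj formula
they have the same jump $\langle(R(k)-R(-k))f,g\rangle$. So $F$ is holomorphic
outside $\Lambda^2$.

Near $\lambda\in\Lambda^2$ we have $F(z)=O(|z-\lambda|^{-1})$. For non-real
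$\lambda$ this is \eqref{F}. For real $\lambda$, apply the mean value inequality
to the subharmonic function $|F|^{1/2}$ on the disc of radius $r=|z-\lambda|/2$
about $z$, and note that the mean of $|\Im\zeta|^{-1/2}$ over such a disc is
$O(r^{-1/2})$. Lemma~\ref{lem:proj} and dominated convergence give
$\epsilon F(\lambda+i\epsilon)\to0$. Hence the singularity is removable, and $F$
is entire.

Finally, fix $z$ and let $r\to\infty$. By \eqref{polya}, $\Lambda^2$ has
$O(\sqrt r)$ points within distance $2r$ of $z$. We have
\[
  \dist(\zeta,\Sigma)^{-1/2}\le r^{-1/4}+|\Im\zeta|^{-1/2}
  +\sum_{\lambda\in\Lambda^2,\ |\zeta-\lambda|<\sqrt r}|\zeta-\lambda|^{-1/2},
\]
and the means of the three terms over $|\zeta-z|<r$ are $r^{-1/4}$,
$O(r^{-1/2})$ and $O(r^{-3/4})$. The mean value inequality for $|F|^{1/2}$ and
\eqref{F} give $F(z)=0$.
\end{proof}

\section{Quasi-self-adjointness for arbitrary graphs}\label{sec:sim}

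\subsection{From the expansion to a similarity transform}

The next lemma is a version of a standard argument from the theory of completely
bounded homomorphisms, \emph{cf.}~\cite[Chap.~9]{Paulsen}.

\begin{lemma}\label{lem:dil}
In the situation of Proposition~\ref{prop:exp} there is a bounded and boundedly
invertible $G$ such that $GHG^{-1}$ is normal and
$\|G\|\|G^{-1}\|\le\|V_1\|\|V_2\|$.
\end{lemma}

\begin{proof}
The set $\Sigma$ has zero area, and a finite measure whose Cauchy transform
vanishes almost everywhere is zero. So the functions $(\,\cdot-z)^{-1}$,
$z\notin\Sigma$, span a dense subspace of $C_0(\Sigma)$. Consequently, a closed
subspace that is invariant under all these resolvents of $M$ reduces $M$.

Let $\Le'$ be the closed span of the vectors $(M-\zeta)^{-1}V_1f$ with
$\zeta\notin\Sigma$ and $f\in\He$. It reduces $M$. It contains $\phi(M)V_1f$ for
all $\phi\in C_0(\Sigma)$, and hence it contains $\Ran V_1$. By \eqref{dil} and
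the resolvent identities for $M$ and $H$,
\begin{equation}\label{inter}
  V_2^*(M-z)^{-1}v=(H-z)^{-1}V_2^*v
\end{equation}
holds for $v=(M-\zeta)^{-1}V_1f$ with $\zeta\ne z$, and so for all $v\in\Le'$.
Taking $v=V_1f$ gives $V_2^*V_1=\one$. It also follows from \eqref{inter} that
$\Le'\cap\Ker V_2^*$ reduces $M$. So does its orthogonal complement $\Le''$ in
$\Le'$.

Now $V_2^*\colon\Le''\to\He$ is bijective. Its inverse $G$ is $V_1$ followed by
the orthogonal projection onto $\Le''$, and \eqref{inter} says that
$GHG^{-1}=M|_{\Le''}$. It remains to identify $\Le''$ unitarily with $\He$.
\end{proof}

\subsection{The main results}

Let $\kappa(H)$ be the infimum of $\|G\|\|G^{-1}\|$ over all $G$ for which
$GHG^{-1}$ is normal, with $\kappa(H)=\infty$ if there is no such $G$.

\begin{theorem}\label{thm:main}
For every finite metric graph there is a constant $C$ such that every Laplacian
$H$ on it satisfies
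\[
  K(H)\le\kappa(H)\le C\,K(H)\big(1+\log K(H)\big).
\]
In particular, $H$ is similar to a normal operator if and only if
$\sigma(H)\ne\C$ and \eqref{LRG} holds for some $K$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:exp} and
Lemma~\ref{lem:dil}. Conversely, let $GHG^{-1}$ be normal. Then $H$ and $H^*$
have at most countably many eigenvalues. As $H-z$ is Fredholm for
$z\notin[0,\infty)$, this implies $\sigma(H)\ne\C$. The spectral theorem gives
\eqref{LRG} with $K=\|G\|\|G^{-1}\|$, and \eqref{LRG} implies $K(H)\le K$.
\end{proof}

To express the result through the boundary conditions, let
$W(k)=2\eta\,\Psi(k)^*\Psi(k)$ for $\eta>0$. This real positive matrix is the
identity on $\Ke_\Ee$, and on the two endpoints of an internal edge of length
$a$ it acts as
\[
  \begin{bmatrix}
  1-e^{-2\eta a}&2\eta e^{-\eta a}\,\xi^{-1}\sin\xi a\\
  2\eta e^{-\eta a}\,\xi^{-1}\sin\xi a&1-e^{-2\eta a}
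  \end{bmatrix}.
\]

\begin{theorem}\label{thm:qsa}
For a Laplacian $H$ on a finite metric graph the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is quasi-self-adjoint.
\item[(ii)] $\sigma(H)\subset\R$ and
$\sup_{z\notin\R}|\Im z|\,\|(H-z)^{-1}\|<\infty$.
\item[(iii)] $H$ is defined by regular boundary conditions, and
\begin{equation}\label{crit}
  \sup_{\Im k>0}\ \frac{|\Re k|}{|k|}\,
  \Big\|W(k)^{1/2}\big(\one-\fS(k)T(k)\big)^{-1}\fS(k)\,W(k)^{1/2}\Big\|<\infty,
\end{equation}
where the discrete set on which the expression is undefined is omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
A normal operator with real spectrum is self-adjoint, so (i) and (ii) are
equivalent by Theorem~\ref{thm:main}. Since $W$ is real, $\Psi$ and $(\Psi^T)^*$
both have the Gram matrix $W/2\eta$. Hence \eqref{res} gives
\begin{equation}\label{gram}
  |\Im k^2|\,\|R(k)-R^0(k)\|=\frac{|\xi|}{2|k|}\,\|W^{1/2}NW^{1/2}\| .
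\end{equation}
Recall also that $|\Im k^2|\,\|R^0(k)\|\le1$.

Assume (ii). By \eqref{NT}, $NT\to0$ along the ray $\arg k=\pi/4$. So the
boundary conditions are regular by \eqref{ZNT}, and \eqref{crit} follows from
\eqref{NS} and \eqref{gram}.

Assume (iii). As $\fS$ is rational and $T(i\eta)$ decays exponentially,
$q\not\equiv0$. By \eqref{gram}, the estimate in (ii) holds outside a discrete
subset of $\C\setminus\R$. The resolvent is unbounded near any point of the
spectrum, so this subset contains no spectrum.
\end{proof}

The expansion also decides when two such Laplacians are similar to each other.

\begin{corollary}
Let $H$ and $H'$ be Laplacians, possibly on different graphs, with $K(H)$ and
$K(H')$ finite. They are similar if and only if the graphs have the same number
of external edges and $\dim\Ker(H-\lambda)=\dim\Ker(H'-\lambda)$ for all
$\lambda\in\C$.
\end{corollary}

\begin{proof}
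Let $E$ be the spectral measure of the normal operator $GHG^{-1}$. By the
uniqueness of Cauchy transforms, $\langle G^{-1}E(\cdot)Gf,g\rangle$ is the
measure appearing in \eqref{exp}, for $f,g$ in the dense set $\He_0$. So the
continuous part of $E$ is absolutely continuous on $[0,\infty)$, and its
multiplicity at $k^2$ is the rank of $D(k)$ for almost every $k$.

By \eqref{scatt} this rank is at most $|\Ee|$. To see that every $b\in\Ke_\Ee$
occurs in \eqref{scatt}, take a smooth $\psi$ that vanishes near the vertices
and equals $be^{-ikx}$ far out. Then $f=-\psi''-k^2\psi$ lies in $\He_0$, and
$R(-k)f=\psi$. So the rank is $|\Ee|$. The claim follows, because normal
operators are similar exactly when they are unitarily equivalent.
\end{proof}

\subsection{Application to equal edge lengths}

We return to the setting of \cite[Sec.~6]{HKS}. Let all internal edges have
length $a$, and let the boundary conditions be regular. Put $w=e^{ika}$, and let
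$J$ interchange $\Ke_\Ie^-$ and $\Ke_\Ie^+$, so that $T=0\oplus wJ$. From
\eqref{norms} we get
\begin{equation}\label{Wcomp}
  W(k)\le C\big(\one\oplus(1-|w|)\one\big),\qquad
  W(k)\asymp\one\oplus(1-|w|)\one\quad\text{if }|\xi|\ge2/a .
\end{equation}

\begin{corollary}\label{cor:compact}
Let $\Ee=\emptyset$. Then $H$ is quasi-self-adjoint if and only if
\begin{enumerate}
\item[(a)] all its eigenvalues are real and semisimple, and
\item[(b)] for all large $k>0$ one has $\fS(k)J=G(k)^{-1}U(k)G(k)$, where $U(k)$
is unitary and $\|G(k)\|\|G(k)^{-1}\|$ is bounded.
\end{enumerate}
Condition (b) alone implies (a) for all but finitely many eigenvalues.
\end{corollary}

\begin{proof}
Write $\fU=\fS J$ and $Y=(\one-w\fU)^{-1}$, so that $N=Y\fS$ and $Y=\one+wNJ$.

Assume (b). It holds for large negative $k$ as well, because
$\fU(-k)=J\fU(k)^{-1}J$. Hence $(\one-w\fU(\xi))^{-1}=O((1-|w|)^{-1})$ for large
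$|\xi|$. The rational function $\fU$ is holomorphic at infinity, so
\[
  w\big(\fU(k)-\fU(\xi)\big)=O(\eta e^{-\eta a}\xi^{-2})=O\big((1-|w|)\xi^{-2}\big).
\]
A Neumann series gives $N(k)=O((1-|w|)^{-1})$ for large $|\xi|$ and all
$\eta>0$. The same bound holds for large $\eta$, where $w$ is small. By
\eqref{gram} and \eqref{Wcomp}, $|\Im z|\|(H-z)^{-1}\|$ is bounded for large
$|z|$. Since the resolvent is compact, this proves the last assertion. If (a)
holds too, all poles of the resolvent are real and simple. The bound then
extends to all non-real $z$, and Theorem~\ref{thm:qsa} applies.

Conversely, let $H$ be quasi-self-adjoint. Then (a) is clear. By \eqref{crit}
and \eqref{NS}, $\fS(k)$ stays bounded as $k\to\infty$ along $\arg k=\pi/4$. So
$\fU$ is holomorphic at infinity, and it is invertible there because
$\fS(k)\fS(-k)=\one$. For large $\xi$, its distinct eigenvalues $\omega_\nu(k)$,
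eigenprojections $\Pi_\nu(k)$ and eigennilpotents $Q_\nu(k)$ are convergent
Puiseux series in $1/k$ with finitely many negative powers
\cite[Sec.~II.1]{Kato}. We have
\begin{equation}\label{jordan}
  Y=\sum_\nu\sum_{r=0}^{d-1}\frac{w^rQ_\nu^r\Pi_\nu}{(1-w\omega_\nu)^{r+1}} .
\end{equation}

Fix $\nu$. As $\omega_\nu$ has a non-zero limit, Rouch\'e's theorem gives zeros
$k_n$ of $1-w\omega_\nu$ with $\Re k_n\to\infty$. The derivative at $k_n$ is
$-ia+o(1)$. Each $k_n^2$ is an eigenvalue, so $k_n$ is real and
$|\omega_\nu(k_n)|=1$. By \eqref{crit} and \eqref{Wcomp},
$Y(k_n+i\eta)=O(1/\eta)$ for $0<\eta<1$, uniformly in $n$. So the poles of $Y$
at the $k_n$ are simple and have bounded residues. Only the terms with index
$\nu$ in \eqref{jordan} are singular there.

A non-zero Puiseux series of the above kind is asymptotic to a multiple of a
power of $k$. We conclude that, for large real $k$, $|\omega_\nu|=1$, $Q_\nu=0$
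and $\Pi_\nu$ is bounded. Thus (b) holds with
$G=(\sum_\nu\Pi_\nu^*\Pi_\nu)^{1/2}$.
\end{proof}

If $\fS$ does not depend on $k$, the criterion involves finitely many constant
matrices, also in the presence of external edges. We write $\fS$ in blocks with
respect to $\Ke_\Ee\oplus(\Ke_\Ie^-\oplus\Ke_\Ie^+)$.

\begin{corollary}\label{cor:const}
Let $\fS$ be independent of $k$, and put $\fU=\fS_{\Ie\Ie}J$. Then $H$ is
quasi-self-adjoint if and only if
\[
  \sup_{n\ge0}\|\fU^n\|<\infty,\qquad
  \lim_{n\to\infty}\fU^n\fS_{\Ie\Ee}=0,\qquad
  \lim_{n\to\infty}\fS_{\Ee\Ie}J\fU^n=0 .
\]
For $\Ee=\emptyset$ this holds if and only if $G\fS G^{-1}$ is unitary for an
invertible matrix of the form
$G=\left[\begin{smallmatrix}G_1&G_2\\G_2&G_1\end{smallmatrix}\right]$, and then
$H$ is similar to a self-adjoint Laplacian.
\end{corollary}

\begin{proof}
With $Y=(\one-w\fU)^{-1}$ we have
\[
  N=\begin{bmatrix}\fS_{\Ee\Ee}+w\fS_{\Ee\Ie}JY\fS_{\Ie\Ee}&\fS_{\Ee\Ie}JYJ\\
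  Y\fS_{\Ie\Ee}&Y\fU J\end{bmatrix}.
\]
This is periodic in $\xi$. By \eqref{Wcomp}, condition \eqref{crit} therefore
says that, for $0<|w|<1$, the upper left block is bounded, the off-diagonal
blocks are $O((1-|w|)^{-1/2})$ and the lower right block is $O((1-|w|)^{-1})$.

The last bound means that $Y=\one+wY\fU$ has no poles in the open disc and only
simple poles on the circle, that is, $\fU$ is power bounded. The off-diagonal
blocks are rational in $w$. So their bound means that they have no poles in the
closed disc, that is, their Taylor coefficients tend to zero. The upper left
block is then bounded automatically.

Let $\Ee=\emptyset$. The matrices $G$ of the stated form are those commuting
with $J$. If such a $G$ makes $\fS$ unitary, it makes $\fU$ unitary too.
Conversely, let $\fU$ be power bounded. Since $\fS^2=J^2=\one$, we have
$\fU^{-1}=J\fU J$, and the group $\{\fU^n,\fU^nJ\mid n\in\mathbb Z\}$ generated
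by $\fS$ and $J$ is bounded. Averaging over its compact closure gives a positive
definite $\Theta$ with $\fS^*\Theta\fS=J\Theta J=\Theta$. Take $G=\Theta^{1/2}$.
The invertible map $\psi(x)\mapsto G_1\psi(x)+G_2\psi(a-x)$ commutes with the
second derivative and multiplies $\underline\psi$ and $\underline\psi'$ by $G$.
As in \cite[Thm.~6.2]{HKS}, it carries $H$ to the Laplacian with the unitary
Cayley transform $G\fS G^{-1}$.
\end{proof}

\begin{remark}
The sufficient condition of \cite[Corol.~6.3]{HKS} is the case $G_2=0$. For
compact graphs and constant $\fS$ it thus becomes necessary once the reflection
of the edges is admitted.
\end{remark}

\subsection{Optimality and dependence on the edge lengths}

In the first two examples $H=\varrho H_0\varrho^{-1}$, where $H_0$ is a
self-adjoint Laplacian and $\varrho>0$ is constant on each edge. Such an $H$ is
again a Laplacian. If $GHG^{-1}$ is self-adjoint, then $G\varrho$ intertwines
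two self-adjoint operators, and hence their Borel functions. Therefore
\begin{equation}\label{lower}
  \kappa(H)\ge\|\varrho\,\phi(H_0)\varrho^{-1}\|\qquad\text{whenever }|\phi|\le1 .
\end{equation}

\begin{example}[The logarithm is necessary]
Cut the half-line at $1$ and $2$, which gives two internal edges and one
external edge. For small $\tau>0$ define $H_0$ by
\[
  \psi'(0)=0,\qquad\psi(1+)=\tau\psi(1-),\qquad\psi'(1+)=\tau^{-1}\psi'(1-),
\]
and by the continuity of $\psi$ and $\psi'$ at $2$. Let $\varrho$ equal
$\tau^{-1}$, $\tau$ and $1$ on $(0,1)$, $(1,2)$ and $(2,\infty)$, respectively.
For $x<1<y$ the resolvent kernel of $H_0$ is
\begin{equation}\label{green}
  -\frac{\tau\cos(kx)\,e^{ik(y-1)}}{k(\sin k+i\tau^2\cos k)} .
\end{equation}
We have
\[
  |\sin k+i\tau^2\cos k|
  =\tfrac12\big|(1+\tau^2)e^{-ik}-(1-\tau^2)e^{ik}\big|\ge\sinh\eta ,
\]
and the product of the norms of $\cos kx$ and $e^{ikx}$ in $L^2(0,1)$ is at most
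$\eta^{-1}\sinh\eta$. So the block of $(H_0-k^2)^{-1}$ from $(1,2)$ to $(0,1)$
has norm at most $\tau/(|k|\eta)\le2\tau/|\Im k^2|$. Conjugation by $\varrho$
multiplies this block by $\tau^{-2}$ and each of the other eight by at most
$\tau^{-1}$. Hence $K(H)\le10/\tau$.

The spectral density of $H_0$ with respect to $dk$ is $2k/\pi$ times the
imaginary part of the resolvent kernel. For $0<x<1<y<2$ and $k=\pi+s$ with
$\tau\le s\le1$, it is by \eqref{green} equal to
\[
  \frac{2\tau}{\pi s}\big(\cos(\pi x)\sin(\pi(y-1))+O(s)\big),
\]
uniformly in $\tau$. Let $\phi$ be the indicator function of
$[(\pi+\tau)^2,(\pi+1)^2]$. The block of $\phi(H_0)$ from $(1,2)$ to $(0,1)$
then has norm $\pi^{-1}\tau\log(1/\tau)+O(\tau)$. By \eqref{lower}, for small
$\tau$,
\[
  \kappa(H)\ge\frac{\log(1/\tau)}{4\tau},\qquad\text{while}\qquad
  K(H)\le\frac{10}{\tau}.
\]
So the order $K\log K$ in Theorem~\ref{thm:main} is attained on a fixed graph.
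\end{example}

\begin{example}[The constant depends on the lengths]
Let $H_0$ be the Laplacian on the real line, and let $0<\tau<1$ and
$\ell=1+1/\tau$. Let $\varrho$ equal $\tau$ on $(0,1)$, $\tau^{-1}$ on
$(\ell,\ell+1)$ and $1$ elsewhere. The block of $(H-k^2)^{-1}$ from the first
interval to the second has norm at most
$\tau^{-2}e^{-\eta/\tau}/(2|k|)\le\tau^{-1}/|\Im k^2|$. As before,
$K(H)\le9/\tau$. On the other hand, \eqref{lower} with
$\phi(\lambda)=\cos(\ell\sqrt\lambda)$ and d'Alembert's formula give
$\kappa(H)\ge\tau^{-2}/2$. So \eqref{intro} cannot hold with $C$ independent of
the lengths.
\end{example}

The last example shows that, for unequal lengths, \eqref{crit} cannot be
replaced by finitely many polynomial equations and inequalities in $A$, $B$ and
$\au$.

\begin{example}[A Diophantine condition]
On two edges $[0,1]$ and $[0,a]$ impose
\[
  \psi_1'(0)=2\psi_2(0)-\psi_2(a),\qquad\psi_1'(1)=\psi_2(0),\qquad
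  \psi_2'(0)=\psi_2'(a)=0 .
\]
We claim that \emph{$H$ is quasi-self-adjoint if and only if $a$ is badly
approximable}, that is, $\inf_{n\ge1}n\dist(na,\mathbb Z)>0$. Such numbers form
a dense set of measure zero.

The problem is triangular. The spectrum is real for every $a$ and consists of
the Neumann eigenvalues $\lambda_n=(n\pi)^2$ and $\mu_m=(m\pi/a)^2$, $n,m\ge0$.
The diagonal blocks of the resolvent are the Neumann resolvents. An integration
by parts shows that, in the orthonormal cosine bases $(\varphi_n)$ and
$(\chi_m)$, the remaining non-zero block has the entries
\[
  -\varphi_n(0)\chi_m(0)\,\frac{2-(-1)^n-(-1)^m}{(\lambda_n-z)(\mu_m-z)} .
\]
They vanish exactly when $n$ and $m$ are both even. Let $\gamma$ be the infimum
of $|\lambda_n-\mu_m|$ over all other pairs. If Theorem~\ref{thm:qsa}(ii) holds,
then taking $z=\lambda_n+i\epsilon$ with $\epsilon\to0$ shows that $\gamma>0$.

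Conversely, let $\gamma>0$ and $y=|\Im z|$. In every non-zero entry one factor
of the denominator has modulus at least $\gamma/2$. If $\nu$ runs through either
of the two uniformly separated sequences, then
\[
  \sum_\nu\frac{y^2}{|\nu-z|^2}=O(1+y),\qquad
  \sum_{|\nu-z|\ge\gamma/2}\frac1{|\nu-z|^2}=O\Big(\frac1{1+y}\Big).
\]
So the Hilbert--Schmidt norm of the block is $O(1/y)$, and $H$ is
quasi-self-adjoint by Theorem~\ref{thm:qsa}.

Finally, cancelling common factors of two shows that $\gamma>0$ if and only if
$|a^2n^2-m^2|=|an-m|(an+m)$ is bounded away from zero for all $(n,m)\ne(0,0)$.
This is the stated condition on $a$.
\end{example}

\appendix
\section{Appendix}\label{sec:app}

Here we prove Lemma~\ref{lem:key}. We start by comparing elements of $\Pe$ with
polynomials.

\begin{lemma}\label{lem:poly}
Let $p\in\Pe\setminus\{0\}$ and $t\in\R$, and let $\zeta_1,\dots,\zeta_n$ be the
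zeros of $p$ in $|k-t|<4$, repeated according to multiplicity. Then $n\le C$,
and there is $c>0$ such that
\[
  |p(k)|\asymp c\prod_{\nu=1}^n|k-\zeta_\nu|\qquad\text{for }|k-t|\le3 .
\]
\end{lemma}

\begin{proof}
The bound on $n$ follows from \eqref{polya}. By translation invariance we may
take $t=0$, and we normalise $\max_{|k|\le1}|p|=1$. Since all norms on $\Pe$ are
equivalent, $|p|\le C$ for $|k|\le5$. The entire function
$v=p/\prod(k-\zeta_\nu)$ satisfies $|v|\le C$ on the circle $|k|=5$, and hence
inside it. It has no zeros in $|k|<4$, and $|v|\ge5^{-n}$ somewhere in
$|k|\le1$. Harnack's inequality for the non-negative harmonic function
$\log(C/|v|)$ gives $|v|\asymp1$ for $|k|\le3$.
\end{proof}

We may assume $m\not\equiv0$. Applying Lemma~\ref{lem:poly} to $p_{jl}$ and
$p_0$, we get
\begin{equation}\label{rat}
  |m(k)|\asymp c\prod_\nu|k-\zeta_\nu|^{\epsilon_\nu},\qquad|k-t|\le3,
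\end{equation}
with at most $C$ factors, where $\zeta_\nu\in X$ and $\epsilon_\nu=\pm1$.

\begin{proof}[Proof of Lemma~\ref{lem:key}(a)]
Take $t=\xi$. Since $|\xi-\zeta_\nu|\ge\delta(\xi)$, passing from $\xi$ to
$\xi+i\delta(\xi)/2$ changes each factor in \eqref{rat} by at most a factor of
two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}(b)]
The set $[t,t+1]\setminus X$ is covered by at most $C$ sets
\[
  I_x=\{\xi\in[t,t+1]\setminus X\mid\delta(\xi)=|\xi-x|\},\qquad x\in X,
\]
so it suffices to integrate over one of them. For $\xi\in I_x$ and $\zeta\in X$
we have $|\xi-\zeta|\ge\delta(\xi)$, and the triangle inequality gives
\[
  \tfrac12\max\{\delta(\xi),|x-\zeta|\}\le|\xi-\zeta|
  \le2\max\{\delta(\xi),|x-\zeta|\}.
\]
Hence $\delta^{1/2}|m|\asymp\Phi(\delta)$ on $I_x$, where
\[
  \Phi(s)=c\,s^{1/2}\prod_\nu\max\{s,|x-\zeta_\nu|\}^{\epsilon_\nu}.
\]
For $r\in\mathbb Z$, the part of $I_x$ on which $2^r\le\delta<2^{r+1}$ has
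measure at most $2^{r+2}$, and $\Phi(\delta)\asymp\Phi(2^r)$ on it. If this part
is not empty, the hypothesis gives $\Phi(2^r)\le C\beta$. Therefore
\[
  \int_{I_x}\big(\delta^{1/2}|m|\big)^\theta\frac{d\xi}{\delta}
  \le C\sum_{r:\ \Phi(2^r)\le C\beta}\Phi(2^r)^\theta .
\]
The numbers $|x-\zeta_\nu|$ divide $(0,\infty)$ into at most $C$ intervals. On
each of them $\Phi(s)$ is a constant multiple of $s^{n+1/2}$ with $n$ an
integer. The corresponding values $\Phi(2^r)$ thus form a geometric progression
whose ratio is at least $\sqrt2$ or at most $1/\sqrt2$. Each interval therefore
contributes at most $(C\beta)^\theta/(1-2^{-\theta/2})\le C\beta^\theta/\theta$
to the sum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN}
N.-E.~Benamara and N.~Nikolski,
Resolvent tests for similarity to a normal operator,
\emph{Proc. London Math. Soc.} \textbf{78} (1999), 585--626.

\bibitem{Casteren}
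J.~A.~van Casteren,
Operators similar to unitary or selfadjoint ones,
\emph{Pacific J. Math.} \textbf{104} (1983), 241--255.

\bibitem{Garnett}
J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GK}
A.~Grod and S.~Kuzhel,
Schr\"odinger operators with non-symmetric zero-range potentials,
\emph{Methods Funct. Anal. Topology} \textbf{20} (2014); arXiv:1309.5482.

\bibitem{Hussein}
A.~Hussein,
Hidden symmetries in non-self-adjoint graphs,
\emph{Comm. Partial Differential Equations} \textbf{46} (2021); arXiv:2005.05470.

\bibitem{HKS}
A.~Hussein, D.~Krej\v{c}i\v{r}\'{\i}k and P.~Siegl,
Non-self-adjoint graphs,
\emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 2921--2957; arXiv:1308.4264.

\bibitem{Ilin}
V.~A.~Il'in,
On the unconditional basis property, on a closed interval, of systems of eigen-
and associated functions of a second-order differential operator,
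\emph{Dokl. Akad. Nauk SSSR} \textbf{273} (1983), 1048--1053.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{Kostenko}
A.~Kostenko,
The similarity problem for indefinite Sturm--Liouville operators and the HELP
inequality, \emph{Adv. Math.} \textbf{246} (2013); arXiv:1207.2586.

\bibitem{KS}
V.~Kostrykin and R.~Schrader,
Laplacians on metric graphs: eigenvalues, resolvents and semigroups,
\emph{Contemp. Math.} \textbf{415} (2006), 201--225.

\bibitem{LT}
R.~J.~LeVeque and L.~N.~Trefethen,
On the resolvent condition in the Kreiss matrix theorem,
\emph{BIT} \textbf{24} (1984), 584--591.

\bibitem{Malamud}
M.~M.~Malamud,
A criterion for similarity of a closed operator to a self-adjoint one,
\emph{Ukrain. Mat. Zh.} \textbf{37} (1985), 49--56.

\bibitem{Naboko}
S.~N.~Naboko,
Conditions for similarity to unitary and self-adjoint operators,
\emph{Funct. Anal. Appl.} \textbf{18} (1984), 13--22.

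\bibitem{NT}
N.~Nikolski and S.~Treil,
Linear resolvent growth of rank one perturbation of a unitary operator does not
imply its similarity to a normal operator,
\emph{J. Anal. Math.} \textbf{87} (2002), 415--431.

\bibitem{Paulsen}
V.~Paulsen, \emph{Completely Bounded Maps and Operator Algebras},
Cambridge University Press, 2002.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis I},
Springer, 1972.

\bibitem{SGH}
F.~G.~Scholtz, H.~B.~Geyer and F.~J.~W.~Hahne,
Quasi-Hermitian operators in quantum mechanics and the variational principle,
\emph{Ann. Phys.} \textbf{213} (1992), 74--101.

\bibitem{Spijker}
M.~N.~Spijker,
On a conjecture by LeVeque and Trefethen related to the Kreiss matrix theorem,
\emph{BIT} \textbf{31} (1991), 551--555.

\end{thebibliography}

\end{document}
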